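\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}

\title[Equivariant $\Q$-sliceness of Klein amphichiral knots]{A short proof of the equivariant $\Q$-sliceness\\ of Klein amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisa and \c{S}avk showed that all Klein amphichiral knots bound invariant disks in Kawauchi's $\Q$-homology $4$-ball, with respect to an involution that is unique up to conjugacy. We give a short proof of their theorem. One formula unknots every such knot equivariantly in $S^3\times[-1,1]$, and parallel transport carries its framing along. The argument needs no crossing changes, no $5$-dimensional handlebodies, and no classification of framings.
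\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot, and consider a smooth involution of $S^3$ that maps $K$ to itself and reverses its orientation. If this involution preserves the orientation of $S^3$, we denote it by $\rho$ and call $(K,\rho)$ \emph{strongly invertible}. Otherwise, we denote it by $\tau$ and call $(K,\tau)$ \emph{strongly negative amphichiral}.

Each of these symmetries has its own connection with sliceness. Sakuma \cite{Sak86} asked which strongly invertible knots bound invariant disks in $B^4$. Kawauchi \cite{Kaw09} built, for each strongly negative amphichiral knot $K$, a $\Q$-homology $4$-ball $Z_K$ in which $K$ is slice. Levine \cite{Lev23} then found that $Z_K$ is always the manifold $Z$ obtained from the unknot, now called the \emph{Kawauchi manifold}. Boundary sums of $Z$ have since been used to slice all negative amphichiral knots \cite{DLS26}.

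Di Prisa and \c{S}avk \cite{DPS24} brought the two subjects together. In their terminology, $(K,\rho)$ is \emph{equivariant $\Q$-slice} if $\rho$ extends to an involution of some $\Q$-homology $4$-ball that preserves a smooth slice disk for $K$. For recent examples and obstructions, see \cite{Sau26,Iel26}.

\subsection{Fundamentals}

A triple $(K,\rho,\tau)$ as above is \emph{Klein amphichiral} if $\rho\tau=\tau\rho$. The purpose of this note is to reprove the main theorem about such knots, \cite[Theorem~A]{DPS24}.

\begin{introthm}[Di Prisa--\c{S}avk]\label{thm:main}
Every Klein amphichiral knot $(K,\rho,\tau)$ is equivariant $\Q$-slice. More precisely, $\rho$ extends to an involution $\rho_K$ of the Kawauchi manifold $Z$ that preserves a smooth slice disk for $K$, and all the involutions $\rho_K$ are conjugate in $\Diff(Z)$ to a single involution $\rho_Z$.
\end{introthm}

We will see that $Z_K$ is a quotient of the result of surgery on $K\times\{0\}\subset S^3\times[-1,1]$. So the task is to unknot this framed circle equivariantly. Give the point of $K$ with parameter $\theta$ a height proportional to $\cos\theta$. Two distinct points then have the same height only if $\rho$ exchanges them, and such points can collide only on the axis of $\rho$. Hence any symmetric deformation of the knot that creates no new contact with the axis lifts to an isotopy. Taking a logarithm of the coordinate normal to the axis produces such a deformation.

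\subsection{Comparison with Earlier Work}

The only other proof we know is that of \cite{DPS24}. It quotes \cite{Kaw09} for the slice disk and for the homology of $Z_K$. For uniqueness, it removes neighborhoods of all fixed points from $S^3$, passes to the non-orientable quotient, and classifies arcs in that quotient up to homotopy. General position then yields an unknotting sequence of equivariant crossing changes, in analogy with a result of Boyle and Chen \cite[Proposition~3.12]{BC24}. Finally, this sequence is fed into the argument of \cite{Lev23}. There the crossing changes are perturbed to an isotopy in the boundary of a $5$-dimensional $0$-handle, and the framings are matched by distinguishing $S^2\times S^2$ from the twisted bundle.

Here the unknotting is the formula \eqref{eq:isotopy}, and the framings agree by construction. We do not assume the theorems of Kawauchi or Levine, or any lemma of \cite{DPS24}. Apart from standard differential topology, our one substantial input is that finite group actions on $S^3$ are linear. The earlier proof uses this too, through \cite{BRW23}.

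Several ideas are borrowed. The manifold and its disk are Kawauchi's, and the involution is that of Di Prisa and \c{S}avk. The plan of passing to the double cover and unknotting in one more dimension is due to Levine, who credits Mazur \cite{Maz61} for the inspiration. The Euler characteristic count below is also Levine's. Parallel normal frames are classical, see Bishop \cite{Bis75}. Our contribution is the explicit isotopy and the use of these frames along it.

\subsection*{Organization}
The unknotting is carried out in \S\ref{sec:unknot}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:slice}. Both sections use the standard model of the symmetry, which is the setting of \cite{DPS24}. For completeness, \S\ref{sec:degenerate} treats the two degenerate symmetries that this model leaves out.

\section{Equivariant Q-Sliceness of Klein Amphichiral Knots}

\subsection{The Standard Model and an Explicit Unknotting}\label{sec:unknot}

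Let $(K,\rho,\tau)$ be Klein amphichiral, and let $V=\langle\rho,\tau\rangle$. Every smooth action of a finite group on $S^3$ is smoothly conjugate to an orthogonal action \cite[Theorem~E]{DL09}. So we may take $\rho$ and $\tau$ to be diagonal matrices in $O(4)$. Such changes of coordinates do not affect Theorem~\ref{thm:main}. Indeed, after composing with $\tau$ if necessary, they preserve orientation, so they are isotopic to the identity \cite{Cer68} and extend over $Z$.

Since $\rho$ has fixed points on $K$, exactly two of its diagonal entries are $-1$. Each of $\tau$ and $\rho\tau$ has one or three such entries. We call the symmetry \emph{degenerate} if $\tau$ or $\rho\tau$ has only one, that is, if it is the reflection in a $2$-sphere. Until \S\ref{sec:degenerate}, we exclude this case. Then, after permuting coordinates, we have the \emph{standard model} on $S^3\subset\C^2$:
\[
\rho(z,w)=(-z,w),\qquad \tau(z,w)=(\bar z,-w).
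\]

Write $S^1=\R/2\pi\Z$, and parametrize $K$ at constant speed by $\gamma=(z,w)\colon S^1\to S^3$, starting at a fixed point of $\rho$. The isometries $\rho$ and $\tau$ act on the parameter as commuting reflections. These reflections are distinct, because $\rho$ and $\tau$ have no common fixed point. Therefore
\begin{equation}\label{eq:sym}
\gamma(-\theta)=\rho\gamma(\theta),\qquad \gamma(\pi-\theta)=\tau\gamma(\theta).
\end{equation}
Rotating the $w$-plane, which commutes with $V$, we arrange that $\gamma(0)=(0,1)$. Reversing the parameter if necessary, we arrange that $\gamma(\pi/2)=(1,0)$. The basic example is the unknot $U$ given by $\theta\mapsto(\sin\theta,\cos\theta)$.

Let $P=S^3\times[-1,1]$ with the product metric, and identify $S^3$ with $S^3\times\{0\}$. The group $V$ acts on $P$ by the orientation-preserving isometries
\[
\rho(x,t)=(\rho x,t),\qquad \tau(x,t)=(\tau x,-t).
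\]
On $P$, the map $\tau$ has only the two fixed points $\gamma(\pm\pi/2)$, and $d\tau=-\mathrm{id}$ at both. Put $R=\operatorname{diag}(1,-1,1)$, and let $V$ act on $S^1\times\R^3$, hence on $S^1=S^1\times\{0\}$, by
\[
\rho(\theta,v)=(-\theta,Rv),\qquad \tau(\theta,v)=(\pi-\theta,-v).
\]

\begin{lem}\label{lem:isotopy}
There is a smooth family of $V$-equivariant embeddings $\Gamma_s\colon S^1\to\inte P$, $s\in[0,1]$, such that $\Gamma_0=\gamma$ and $\Gamma_1$ is the above parametrization of $U$.
\end{lem}

\begin{proof}
By \eqref{eq:sym}, the function $z(\theta)$ vanishes exactly at $\theta=0,\pi$. At these points $w'=0$, since $w$ is even, and so $z'\neq0$. Thus $z(\theta)/\sin\theta$ is smooth and nowhere zero. Let $g\colon\R\to\C$ be its logarithm with $g(\pi/2)=0$. Two continuous logarithms of a function coincide if they agree at one point, so \eqref{eq:sym} gives
\[
g(-\theta)=g(\theta),\qquad g(\pi-\theta)=\overline{g(\theta)}.
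\]
In particular, $g$ is $2\pi$-periodic. Define
\begin{equation}\label{eq:isotopy}
\begin{aligned}
\beta_s(\theta)&=\bigl(e^{(1-s)g(\theta)}\sin\theta,\ (1-s)w(\theta)+s\cos\theta\bigr)\in\C^2,\\
\Gamma_s(\theta)&=\bigl(\beta_s(\theta)/|\beta_s(\theta)|,\ s(1-s)\cos\theta\bigr)\in P.
\end{aligned}
\end{equation}
The first coordinate of $\beta_s$ vanishes only at $\theta=0,\pi$, where the second is $\pm1$. So $\Gamma_s$ is well defined. It is equivariant by the symmetries of $g$ and $w$, and $\Gamma_0$ and $\Gamma_1$ are as required.

It remains to see that $\Gamma_s$ is an embedding for $0<s<1$. If two distinct parameters have the same image, then comparing heights shows that they are $\pm\theta$ with $\theta\neq0,\pi$. But the first coordinates of $\Gamma_s(\theta)$ and $\Gamma_s(-\theta)$ are opposite and nonzero, so this is impossible. The height has nonzero derivative except at $\theta=0,\pi$, and there the first coordinate has derivative $\pm e^{(1-s)g(\theta)}\neq0$. Hence $\Gamma_s$ is an injective immersion.
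\end{proof}

Next we thicken the isotopy. Let $D^3_\varepsilon\subset\R^3$ be the closed ball of radius $\varepsilon$.

\begin{lem}\label{lem:tubes}
For small $\varepsilon>0$, the family $\Gamma_s$ extends to a smooth family of $V$-equivariant embeddings $\nu_s\colon S^1\times D^3_\varepsilon\to\inte P$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\nu_0(\theta,v)=(\lambda(\theta,v_1,v_2),v_3)$, where $\lambda$ is a $0$-framed tubular neighborhood of $K$ in $S^3$.
\item[(b)] The map $\nu_1$ is the map $\nu_0$ of the unknot $U$.
\end{enumerate}
\end{lem}

\begin{proof}
At $\Gamma_s(0)=(0,1,s(1-s))\in\C\times\C\times\R$, the curve has velocity $(e^{(1-s)g(0)},0,0)$. So
\[
n_1=(0,i,0),\qquad n_2=\bigl(ie^{i(1-s)\operatorname{Im}g(0)},0,0\bigr),\qquad n_3=(0,0,1)
\]
form an orthonormal normal frame, on which $d\rho$ acts by $R$. Transport it along $\Gamma_s$ using the normal connection. This gives frames $N_s(\theta)\colon\R^3\to T_{\Gamma_s(\theta)}P$ for $\theta\in\R$, depending smoothly on $(s,\theta)$. We have
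\begin{equation}\label{eq:frame}
d\rho\circ N_s(\theta)=N_s(-\theta)\circ R,\qquad d\tau\circ N_s(\theta)=-N_s(\pi-\theta).
\end{equation}
Indeed, the two sides of each identity are parallel normal frames along the same curve. The first pair agrees at $\theta=0$, and the second agrees at $\theta=\pi/2$, where $d\tau=-\mathrm{id}$. It follows that $N_s(\theta+\pi)=-d(\tau\rho)\circ N_s(\theta)\circ R$. Applying this twice shows that $N_s$ is $2\pi$-periodic. Now set
\[
\nu_s(\theta,v)=\exp_{\Gamma_s(\theta)}\bigl(N_s(\theta)v\bigr).
\]
These maps are equivariant by \eqref{eq:frame}. By compactness, they are all embeddings when $\varepsilon$ is small.

Property (b) holds because $\Gamma_1$ and $N_1(0)$ do not depend on $K$, and they equal $\Gamma_0$ and $N_0(0)$ when $K=U$. For (a), the field $\partial_t$ is parallel and normal along $\Gamma_0$. So $n_3=\partial_t$ there, and $\nu_0$ has the stated product form. The two push-offs $K_\pm=\lambda(S^1\times\{(\pm\varepsilon,0)\})$ have the same linking number $\ell$ with $K$. The map $\tau$ takes $(K,K_+)$ to $(-K,-K_-)$ and reverses the orientation of $S^3$. Hence $\ell=-\ell$, and the framing is $0$.
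\end{proof}

\subsection{The Equivariant Q-Slice Disks}\label{sec:slice}

Let $B\subset\C$ be the open disk of radius $\varepsilon$. Surgery on $K\subset P$ produces the manifold
\[
M_K=(P\setminus K)\cup(B\times S^2),\qquad \nu_0(\theta,rv)\sim(re^{i\theta},v)\quad\text{for }0<r<\varepsilon,\ v\in S^2,
\]
which does not change if $\varepsilon$ is decreased. The action of $V$ extends over $B\times S^2$ by
\[
\rho(u,v)=(\bar u,Rv),\qquad \tau(u,v)=(-\bar u,-v).
\]
Since both fixed points of $\tau$ on $P$ were removed, $\tau$ acts freely on $M_K$. It preserves orientation and exchanges the two boundary spheres. Thus
\[
Z_K=M_K/\tau
\]
is a compact oriented smooth $4$-manifold with boundary $S^3\times\{1\}=S^3$. As $\rho$ commutes with $\tau$, it descends to an orientation-preserving involution $\rho_K$ of $Z_K$ that extends $\rho$.

This is Kawauchi's manifold, with the involution of \cite[\S2.2]{DPS24}. To see this, consider the half $X\subset M_K$ on which $t\geq0$ in the first piece and $v_3\geq0$ in the second. It is formed by cutting a half-tube along $K$ out of $S^3\times[0,1]$, which leaves a copy of $S^3\times[0,1]$, and attaching the product of a disk and a hemisphere. By Lemma~\ref{lem:tubes}(a), this product is a $0$-framed $2$-handle along $K$. The involution $\rho$ acts as a product on $S^3\times[0,1]$ and linearly on the handle. Moreover, $M_K=X\cup\tau X$, and $X\cap\tau X$ is the boundary component $S^3_0(K)$ of $X$. So $Z_K$ is obtained from $X$ by identifying $x$ with $\tau x$ for all $x\in S^3_0(K)$, which is Kawauchi's construction. In particular, $Z_U=Z$, and we put $\rho_Z=\rho_U$.

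\begin{proof}[Proof of Theorem~\ref{thm:main}, existence]
Let $e_3=(0,0,1)\in S^2$ and
\[
D=\bigl(K\times(0,1]\bigr)\cup\{(0,e_3)\}\subset M_K.
\]
By Lemma~\ref{lem:tubes}(a), $D$ meets $B\times S^2$ in $B\times\{e_3\}$. So $D$ is a smooth disk with boundary $K\times\{1\}$. It is $\rho$-invariant, and it is disjoint from $\tau D=(K\times[-1,0))\cup\{(0,-e_3)\}$. Hence it projects to a $\rho_K$-invariant slice disk for $K$ in $Z_K$.

The manifold $M_K$ results from surgery on a circle in a simply connected $4$-manifold. So it is simply connected, and $\chi(M_K)=\chi(P)+2=2$. Therefore $\pi_1(Z_K)=\Z/2\Z$ and $\chi(Z_K)=1$. This gives $b_1(Z_K)=0$. Since the boundary is nonempty and connected, duality gives $b_3(Z_K)=b_4(Z_K)=0$. Then $b_2(Z_K)=0$ as well, and $Z_K$ is a $\Q$-homology $4$-ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, uniqueness]
As in the usual isotopy extension theorem \cite[Chapter~8]{Hir76}, extend the velocity of the isotopy $\nu_s$ to a time-dependent vector field compactly supported in $\inte P$. Average this field over $V$. Since $\nu_s$ is equivariant, averaging does not change the field on the image of $\nu_s$. The time-one map of the averaged field is thus a $V$-equivariant diffeomorphism $\Phi$ of $P$, equal to the identity near $\partial P$, with $\Phi\circ\nu_0=\nu_1$.

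By Lemma~\ref{lem:tubes}(b), the map $\Phi$ on $P\setminus K$ and the identity on $B\times S^2$ fit together to give a $V$-equivariant diffeomorphism $M_K\to M_U$. Dividing by $\tau$, we obtain a diffeomorphism
\[
(Z_K,\rho_K)\longrightarrow(Z,\rho_Z)
\]
that is the identity on the boundary. It carries the disk found above to an invariant slice disk for $K$ in $Z$, and it conjugates $\rho_K$ to $\rho_Z$.
\end{proof}

\begin{rem}
Although Theorem~\ref{thm:main} does not require it, any other equivariant tube around $\gamma$ in $S^3$ gives the same pair $(Z_K,\rho_K)$. By uniqueness of invariant tubular neighborhoods \cite[Chapter~VI, \S2]{Bre72}, such a tube differs from $\lambda$, up to equivariant isotopy, by a map $(\theta,y)\mapsto(\theta,Ae^{i\alpha(\theta)}y)$. Here $y\in\R^2=\C$, the matrix $A\in O(2)$ is constant and diagonal, and $\alpha(0)=0$. Equivariance forces $\alpha(-\theta)=-\alpha(\theta)$ and $\alpha(\pi-\theta)=\alpha(\theta)$. So $\alpha$ is periodic and can be scaled equivariantly to zero, while $A$ extends over the $2$-handle.
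\end{rem}

\subsection{The Degenerate Symmetries}\label{sec:degenerate}

In the two remaining cases, $(K,\rho)$ is already equivariantly slice in $B^4$. We check that it also bounds an invariant disk in $(Z,\rho_Z)$, up to a change of coordinates on $S^3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, the degenerate cases]
Suppose first that $\tau$ is a reflection, say $\tau(p,a)=(p,-a)$ on $\R^3\times\R$. View $B^4$ as the hemisphere $\{b\geq0\}$ of $S^4\subset\R^3\times\R\times\R$, and let $\rho$ act trivially on the last coordinate $b$. Spinning half of $K$ gives the disk
\[
\bigl\{(p,a,b)\in B^4 \ \big|\ \bigl(p,\sqrt{a^2+b^2}\bigr)\in K\bigr\},
\]
whose boundary is $K$. It is smooth because, near $a=0$, each strand of $K$ is the graph of an even function of $a$, and a smooth even function is a smooth function of $a^2$ \cite{Whi43}. It is $\rho$-invariant because $\rho$ is diagonal and $K$ is $V$-invariant. Now take the equivariant boundary sum with $(Z,\rho_Z)$ at a point of the axis away from $K$. The resulting pair is again $(Z,\rho_Z)$, and it contains the disk.

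Suppose instead that $\rho\tau$ is a reflection and $\tau$ is not. Then the two fixed points of $\tau$, which lie on $K$, are fixed by $\rho$. So $\rho\tau$ restricts to an orientation-preserving isometry of $K$ with a fixed point, that is, to the identity. Thus $K$ lies in a round $2$-sphere and is unknotted. The unknot has only one strong inversion up to equivalence \cite[Lemma~1.2]{Sak86}. Hence $(K,\rho)$ is equivalent to the pair $(U,\rho)$ of the standard model, which was treated in \S\ref{sec:slice}.
\end{proof}

\end{document}
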